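\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\bA{\mathbb A}
\newcommand\XX{\mathbb X}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\sW{\mathsf W}
\newcommand\ul{\underline}
\newcommand\ol{\overline}
\newcommand\uX{\underline X}
\newcommand\uW{\underline W}
\newcommand\ua{\underline{\hat\alpha}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[LDP up to the critical horizon]{Large deviations for open-loop games of controls: quadratic growth and the critical horizon}
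\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider open-loop Nash equilibria of $N$-player stochastic differential games with interaction through states and controls. We prove a large deviation principle for the empirical measure of the state and control trajectories on every time interval on which the master equation has a Lipschitz solution in the integral sense. This solution need not be differentiable, the noise may degenerate, the Hamiltonian need not be separable, and the costs may grow quadratically in the measure. The result covers short horizons, and all horizons for convex games that are Lasry--Lions or displacement monotone. Under quadratic growth the usual entropy functional has to be replaced by its lower semicontinuous envelope, because one remote player can move the whole population. The range of horizons is optimal: we exhibit a game with unique equilibria that obeys no large deviation principle at the critical horizon.
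\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study, begun by Luo and Tangpi \cite{LT}, of large deviations for open-loop Nash equilibria of games with control interaction. We ask on which time horizons such a principle holds, and with which rate function. Let us first describe the game. Let $(W^i)_{i\ge1}$ be independent $d$-dimensional Brownian motions, and let $(\cF^N_t)_{t\in[0,T]}$ be the completed filtration of the first $N$ of them. Fix a nonempty closed convex set $\bA\subseteq\RR^m$, a matrix $\sigma\in\RR^{\ell\times d}$ and a point $x_0\in\RR^\ell$. Player $i$ chooses an $\bA$-valued, $(\cF^N_t)$-progressive process $\alpha^i$ with $\EE\int_0^T|\alpha^i_t|^2dt<\infty$. Write $\ul x=(x^1,\dots,x^N)$ and $L^N(\ul x)=\frac1N\sum_i\delta_{x^i}$. The state and the cost of player $i$ are
\begin{gather*}
dX^i_t=b\big(t,X^i_t,\alpha^i_t,L^N(\uX_t,\ul\alpha_t)\big)dt+\sigma\,dW^i_t,\qquad X^i_0=x_0,\\
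J^i(\ul\alpha)=\EE\bigg[\int_0^Tf\big(t,X^i_t,\alpha^i_t,L^N(\uX_t,\ul\alpha_t)\big)dt+g\big(X^i_T,L^N(\uX_T)\big)\bigg].
\end{gather*}
A profile $\ua$ is a Nash equilibrium if no player can lower her cost by changing her own process while the others keep theirs. In the associated mean field game of controls, a single player optimizes against a deterministic flow $(\xi_t)$, which must coincide with the law $\cL(X_t,\alpha_t)$ of her optimal state and control.

The convergence of Nash equilibria to this limit was proved by Lauri\`ere and Tangpi \cite{LauT} for short horizons or strongly dissipative drifts. Monotone games on long horizons were treated by Jackson and Tangpi \cite{JT}, without control interaction, and then by Jackson and M\'esz\'aros \cite{JM1} and Bayraktar and Horikawa \cite{BH}.

Less is known about the large deviation principle (LDP). Delarue, Lacker and Ramanan \cite{DLR} proved it for closed-loop equilibria without control interaction, starting from a smooth solution of the master equation. For the game above, the reference result is \cite[Theorems 2 and 3]{LT}. It gives the LDP for the states, and for the controls at a fixed time. It requires a separable Hamiltonian, uniformly elliptic noise, bounded derivatives of the costs in the state and the measure, and a Lipschitz classical solution of the master equation. On top of this, either $T$ must be small or the drift must be strongly dissipative, to a degree depending on $T$. Classical solutions have since been constructed in \cite{JM2} for monotone $C^5$ data with bounded measure derivatives and non-degenerate noise.

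We remove all the requirements just listed, keeping only a Lipschitz solution of the master equation in the integral sense of Bertucci, Lasry and Lions \cite{BLL}. For time-independent data such a solution exists exactly when $T$ is below a critical value $T^*\in(0,\infty]$. We prove the LDP on this whole range, jointly for the trajectories of states and controls, and we show that it can fail at $T=T^*$.

Dropping the boundedness of the derivatives changes the answer. The equilibrium drift is then Lipschitz only for the quadratic Wasserstein distance $\cW_2$. One player can travel a distance of order $\sqrt N$ with probability $e^{-O(N)}$. This is invisible in the weak topology, yet it changes the second moment of the population, and hence the behavior of everyone else. The usual LDPs for interacting diffusions do not apply here. They rest on continuity in the weak topology \cite{BDF} or on Sanov's theorem in a Wasserstein topology \cite{CDFM}, and the latter fails in $\cW_2$ for Gaussian laws \cite{WWW}. We show that the rate function is the lower semicontinuous envelope of the functional in \cite{LT}, and that the two can differ on arbitrarily short horizons.

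Section \ref{sec:main} contains the assumptions and the main results. The positive results are proved in Section \ref{sec:proof}. Section \ref{sec:sharp} works out the two games that show their sharpness.

\section{Setting and main results}\label{sec:main}

For a separable Banach space $E$, let $\cP(E)$ be the set of probability measures on $E$ with the weak topology, and let $(\cP_p(E),\cW_p)$ be the Wasserstein space of order $p$. We write $\|\xi\|_2:=\cW_2(\xi,\delta_0)$ and $|\ul x|_N:=\|L^N(\ul x)\|_2$. The space $\cC^e:=C([0,T];\RR^e)$ carries the supremum norm. Derivatives in a measure are taken in the sense of Lions \cite[Chapter 5]{CD}, and Lipschitz continuity in a measure refers to $\cW_2$. Constants $C$ may change from line to line, but never depend on $N$, on the player, on $t$ or on the sample point. Put
\[
H(t,x,y,a,\xi):=f(t,x,a,\xi)+b(t,x,a,\xi)\cdot y .
\]
In the following conditions, $a$ and $a'$ range over $\bA$, and $L,\gamma>0$ are constants.

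\begin{enumerate}[label=(H\arabic*),leftmargin=34pt]
\item The functions $b,f,g$ are Borel, and continuously differentiable in the variables other than $t$. For some $a_0\in\bA$, the functions $b(\cdot,0,a_0,\delta_0)$ and $f(\cdot,0,a_0,\delta_0)$ are bounded. Moreover,
\begin{align*}
|\partial_xb|+|\partial_ab|+\|\partial_\xi b\|_{L^2(\xi)}&\le L,\\
|\partial_xf|+|\partial_af|+\|\partial_\xi f\|_{L^2(\xi)}&\le L(1+|x|+|a|+\|\xi\|_2),\\
|\partial_xg|+\|\partial_\mu g\|_{L^2(\mu)}&\le L(1+|x|+\|\mu\|_2).
\end{align*}
\item The functions $\partial_xH$ and $\partial_aH$ are $L$-Lipschitz in $(x,y,a,\xi)$, and $\partial_xg$ is $L$-Lipschitz.
\item We have $(a-a')\cdot(\partial_aH(t,x,y,a,\xi)-\partial_aH(t,x,y,a',\xi))\ge\gamma|a-a'|^2$. For square integrable $X,Y$ and $\bA$-valued $\alpha,\alpha'$,
\[
\EE\big[(\alpha-\alpha')\cdot\big(\partial_aH(t,X,Y,\alpha,\cL(X,\alpha))-\partial_aH(t,X,Y,\alpha',\cL(X,\alpha'))\big)\big]\ge\gamma\,\EE|\alpha-\alpha'|^2 .
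\]
\end{enumerate}
For one statement only, we also use some regularity in time.
\begin{enumerate}[label=(H4),leftmargin=34pt]
\item For a modulus of continuity $\omega$,
\[
|\partial_aH(t,x,y,a,\xi)-\partial_aH(s,x,y,a,\xi)|\le\omega(|t-s|)(1+|x|+|y|+|a|+\|\xi\|_2).
\]
\end{enumerate}

Conditions (A1)--(A4) of \cite{LT} imply (H1)--(H3). Indeed, the separability condition (A2) makes the second inequality in (H3) a consequence of the first. Like (A3) there, (H2) forces $b$ to be affine in $(x,a)$, but allows nonlinear dependence on $\xi$. A condition of type (H3) is used in \cite{JM1} to handle non-separable Hamiltonians.

Let $\Lambda(t,x,y,\xi)$ be the minimizer of $H$ over $a\in\bA$. By Lemma \ref{lem:static} below, if $(X,Y)$ has law $\eta$, the equation $\alpha=\Lambda(t,X,Y,\cL(X,\alpha))$ has a unique square integrable solution, and $\varphi_t(\eta):=\cL(X,\alpha)$ depends only on $\eta$. Define $G:=\partial_xg$ and
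\begin{gather*}
A(t,x,y,\eta):=\Lambda(t,x,y,\varphi_t(\eta)),\qquad B(t,x,y,\eta):=b\big(t,x,A(t,x,y,\eta),\varphi_t(\eta)\big),\\
F(t,x,y,\eta):=\partial_xH\big(t,x,y,A(t,x,y,\eta),\varphi_t(\eta)\big).
\end{gather*}
These functions are Lipschitz and of linear growth, uniformly in $t$. Given $V(t,x,\mu)\in\RR^\ell$ and $h\in\{A,B,F\}$, set
\[
\ol h(t,x,\mu):=h\big(t,x,V(t,x,\mu),\mu\circ(\mathrm{id},V(t,\cdot,\mu))^{-1}\big).
\]
The master equation is $V(T,\cdot,\cdot)=G$ together with
\[
\partial_tV+\partial_xV\,\ol B+\tfrac12\tr(\sigma\sigma^\top\partial_{xx}V)+\int\Big[\partial_\mu V(z)\ol B(t,z,\mu)+\tfrac12\tr\big(\sigma\sigma^\top\partial_z\partial_\mu V(z)\big)\Big]\mu(dz)+\ol F=0 .
\]
Following \cite{BLL}, we read it along characteristics.

\begin{definition}\label{def:sol}
Let $V:[t_0,T]\times\RR^\ell\times\cP_2(\RR^\ell)\to\RR^\ell$ be Borel and Lipschitz in $(x,\mu)$ uniformly in $t$, with $V(\cdot,0,\delta_0)$ bounded. For $(t,x,\mu)$, let $(\mu_s)_{s\ge t}$ be the flow of laws of the McKean--Vlasov equation with drift $\ol B$ and volatility $\sigma$ started from $\mu_t=\mu$. Let $X^{t,x,\mu}$ solve $dX_s=\ol B(s,X_s,\mu_s)ds+\sigma dW_s$ with $X_t=x$. We call $V$ a \emph{Lipschitz solution on $[t_0,T]$} if, for all $(t,x,\mu)$,
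\begin{equation}\label{eq:mild}
V(t,x,\mu)=\EE\bigg[G(X^{t,x,\mu}_T,\mu_T)+\int_t^T\ol F(s,X^{t,x,\mu}_s,\mu_s)ds\bigg].
\end{equation}
\end{definition}

By It\^o's formula, the classical solution postulated in (A7) of \cite{LT} is a Lipschitz solution.

We now describe the rate function. Let $\mathcal U$ be the set of square integrable, progressive, $\RR^d$-valued processes $u$, each defined on some filtered space carrying a Brownian motion $W$. For $u\in\mathcal U$, put
\[
dX^u_t=\big(\ol B(t,X^u_t,\cL(X^u_t))+\sigma u_t\big)dt+\sigma dW_t,\quad X^u_0=x_0,\qquad \alpha^u_t:=\ol A(t,X^u_t,\cL(X^u_t)).
\]
Given a sequence of Nash equilibria $\ua$ with states $\uX$, we consider three empirical measures $\Theta^N\in\cP_2(\XX)$, each with its limiting object $Z^u$:
\begin{enumerate}[label=(\alph*)]
\item $\XX=\cC^\ell$, $\ \Theta^N=L^N(\uX)$ and $Z^u=X^u$;
\item $\XX=\RR^m$, $\ \Theta^N=L^N(\ua_t)$ and $Z^u=\alpha^u_t$, for a regular time $t$;
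\item $\XX=\cC^\ell\times L^2([0,T];\RR^m)$, $\ \Theta^N=L^N(\uX,\ua)$ and $Z^u=(X^u,\alpha^u)$, assuming (H4).
\end{enumerate}
A time is \emph{regular} if Pontryagin's condition \eqref{eq:foc} holds a.s.\ at that time for all $i$ and $N$. Almost every time is regular, and every time is regular for the version of the controls used in \cite{LT}. Set
\[
\cI(\theta):=\inf_{u\in\mathcal U:\ \cL(Z^u)=\theta}\EE\bigg[\frac12\int_0^T|u_t|^2dt\bigg],\qquad
\ol\cI(\theta):=\inf\Big\{\liminf_{n\to\infty}\cI(\theta_n):\theta_n\to\theta\text{ weakly}\Big\}.
\]
In cases (a) and (b), $\cI$ is the functional of \cite{LT}. A rate function is \emph{good} if its sublevel sets are compact.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)} and that the master equation has a Lipschitz solution on $[0,T]$. For each large $N$, let $\ua$ be any Nash equilibrium of the $N$-player game. In each of the cases \textup{(a)--(c)} the following hold.
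\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Psi:\cP_2(\XX)\to\RR$ is bounded, and $\cW_2$-uniformly continuous on bounded sets, then
\begin{equation}\label{eq:laplace}
\lim_{N\to\infty}-\frac1N\log\EE\big[e^{-N\Psi(\Theta^N)}\big]=\inf_{\theta}\big(\Psi(\theta)+\cI(\theta)\big).
\end{equation}
\item The sequence $(\Theta^N)$ satisfies the LDP with speed $N$ and good rate function $\ol\cI$, on $\cP(\XX)$ and on $\cP_p(\XX)$ for every $1\le p<2$. In particular, \eqref{eq:laplace} also holds for every bounded continuous $\Psi$ on $\cP(\XX)$.
\item We have $\ol\cI=\cI$ if $(\ol A,\ol B)(t,x,\mu_n)\to(\ol A,\ol B)(t,x,\mu)$ for all $(t,x)$ whenever $\mu_n\to\mu$ weakly with bounded second moments.
\end{enumerate}
\end{theorem}

By \cite{WWW}, statement (ii) fails for $p=2$ already when $X^i=W^i$.

The hypothesis on the master equation can be checked on the data. We say that the game is \emph{convex} if $b(t,x,a,\xi)=P_tx+Q_ta+c_t$, the function $g$ is convex in $x$, and $f-\lambda|a|^2$ is convex in $(x,a)\in\RR^\ell\times\bA$ for some $\lambda>0$. We use two monotonicity conditions, of Lasry--Lions and of displacement type.
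\begin{enumerate}[leftmargin=34pt]
\item[(LL)] For all $t$, all $\xi,\xi'\in\cP_2(\RR^\ell\times\bA)$ and all $\mu,\mu'\in\cP_2(\RR^\ell)$,
\[
\int\big(f(t,\cdot,\xi)-f(t,\cdot,\xi')\big)d(\xi-\xi')\ge0,\qquad\int\big(g(\cdot,\mu)-g(\cdot,\mu')\big)d(\mu-\mu')\ge0.
\]
\item[(D)] Let $\delta$ denote the difference between the values at $(X,\alpha,\cL(X,\alpha))$ and at $(X',\alpha',\cL(X',\alpha'))$. There are $\gamma_0>0$ and $\kappa_f,\kappa_g\ge0$ such that, for all square integrable arguments,
\[
\EE[\delta X\cdot\delta\partial_xf+\delta\alpha\cdot\delta\partial_af]\ge\gamma_0\EE|\delta\alpha|^2-\kappa_f\EE|\delta X|^2,\qquad\EE[\delta X\cdot\delta\partial_xg]\ge-\kappa_g\EE|\delta X|^2.
\]
Moreover, either $\kappa_f=\kappa_g=0$, or $b=a$ and $\kappa_gT+\kappa_fT^2/2<\gamma_0$.
\end{enumerate}
The last inequality is the semi-monotonicity threshold of \cite{JM1}.

\begin{theorem}\label{thm:horizon}
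Assume \textup{(H1)--(H3)}. There is at most one Lipschitz solution on $[0,T]$. One exists, so that Theorem \ref{thm:main} applies, in each of the following situations:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T$ is smaller than a positive constant depending only on $\sigma$ and the bounds in \textup{(H1)--(H3)};
\item the game is convex and satisfies \textup{(LL)} or \textup{(D)}.
\end{enumerate}
For time-independent data there is $T^*\in(0,\infty]$ such that a Lipschitz solution on $[0,T]$ exists if and only if $T<T^*$.
\end{theorem}

The arguments for existence are adapted from \cite{BLL,CCD}. What is new in Theorem \ref{thm:horizon} is the resulting LDP. It is natural to hope that an LDP holds for all $T$ with no hypothesis on the master equation, or that the envelope is superfluous. Both statements are false.

\begin{theorem}\label{thm:sharp}
There are two games with $\ell=m=d=1$, $\sigma=1$ and time-independent data, satisfying \textup{(H1)--(H4)} and conditions \textup{(A1)--(A5)} of \cite{LT}, with the following properties.
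\begin{enumerate}[label=\textup{(\roman*)}]
\item The first game is convex, satisfies \textup{(D)} for $T<1$, and has $T^*=1$. For $T=1$ it has a unique Nash equilibrium for each $N\ge2$, and $(L^N(\uX))$ satisfies no LDP with speed $N$ on $\cP(\cC^1)$, whatever the rate function. For $T>1$ it has no Nash equilibrium when $N$ is large.
\item In the second game, $V=0$ solves the master equation and Nash equilibria exist for all $T$ and $N$. For every $T>0$ we have $\ol\cI\ne\cI$ in case \textup{(a)}.
\end{enumerate}
\end{theorem}

Thus neither $T<T^*$ nor the threshold in (D) can be relaxed in general. We do not claim that the LDP fails for every game beyond $T^*$. In particular, the first game has unbounded derivatives, and we do not know whether some LDP survives beyond $T^*$ when the noise is elliptic and the boundedness condition (A6) of \cite{LT} holds. As in \cite{LT}, the existence of Nash equilibria is a hypothesis of Theorem \ref{thm:main}.

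As in \cite{DLR,LT}, the proof compares the equilibrium with the particle system driven by $\ol B$. Those papers make the comparison by applying It\^o's formula to $V$. Instead, we restart $N$ independent mean field characteristics from the current positions of the players. This gives a closed backward inequality for the gap between the adjoint processes and $V$, valid on any horizon, and then an almost sure bound. The particle system is a $\cW_2$-Lipschitz image of the noise, by Tanaka's construction \cite{Ta,CDFM}. We conclude with a substitute for Sanov's theorem in $\cW_2$, in which a counting argument replaces exponential tightness.

\section{Laplace principle for Nash equilibria}\label{sec:proof}

We assume (H1)--(H3) throughout this section, and begin with the fixed point problem for the controls.

\begin{lemma}\label{lem:static}
Let $X,Y,\zeta$ be square integrable random vectors on any probability space. There is a unique square integrable $\bA$-valued $\alpha$ such that, a.s.,
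\begin{equation}\label{eq:vi}
\big(\partial_aH(t,X,Y,\alpha,\cL(X,\alpha))+\zeta\big)\cdot(a-\alpha)\ge0\quad\text{for all }a\in\bA .
\end{equation}
When $\zeta=0$, the law $\varphi_t(\eta)$ of $(X,\alpha)$ depends only on $\eta=\cL(X,Y)$. The maps $\Lambda$ and $\varphi_t$ are Lipschitz and of linear growth, uniformly in $t$. For general $\zeta$,
\begin{equation}\label{eq:static}
|\alpha-A(t,X,Y,\eta)|+\cW_2\big(\cL(X,\alpha),\varphi_t(\eta)\big)\le C\big(|\zeta|+\|\zeta\|_{L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
The map $M(\alpha):=\partial_aH(t,X,Y,\alpha,\cL(X,\alpha))$ is $2L$-Lipschitz and $\gamma$-strongly monotone in $L^2$. Let $\Pi$ be the projection on $\bA$ and $\tau=\gamma/(4L^2)$. Then \eqref{eq:vi} is the fixed point equation of the contraction $\alpha\mapsto\Pi(\alpha-\tau(M(\alpha)+\zeta))$. The fixed point is therefore unique, and Lipschitz in $(X,Y,\zeta)$ for the $L^2$ norm. When $\zeta=0$, the iterates started from $a_0$ are Borel functions of $(t,X,Y,\eta)$. This gives the claims on $\varphi_t$, and the bound on the second term of \eqref{eq:static}. Freezing the measure argument, the same reasoning in $\RR^m$ shows that $\Lambda$ is Lipschitz and that $|\alpha-\Lambda(t,X,Y,\cL(X,\alpha))|\le C|\zeta|$. This bounds the first term. Linear growth follows because $\partial_aH(\cdot,0,0,a_0,\delta_0)$ is bounded.
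\end{proof}

Now let $\ua$ be a Nash equilibrium, and write $\EE_t:=\EE[\,\cdot\,|\cF^N_t]$ and $\xi^N_t:=L^N(\uX_t,\ua_t)$. A superscript $k$ on a derivative of $b$ or $f$ means evaluation at $(t,X^k_t,\hat\alpha^k_t,\xi^N_t)$. For $g$ it means evaluation at $(X^k_T,L^N(\uX_T))$. Player $i$ solves a control problem with state $\uX$ and random coefficients. We apply the necessary part of Pontryagin's principle to it, as in \cite[Theorem 2.15]{CD} and \cite{LauT}; this only uses (H1) and the convexity of $\bA$. The adjoint processes are the continuous, square integrable solution of the linear system
\begin{equation}\label{eq:adjoint}
Y^{i,j}_t=\EE_t\bigg[1_{i=j}\partial_xg^i+\Gamma^{i,j}+\int_t^T\Big(1_{i=j}\partial_xf^i_s+(\partial_xb^j_s)^\top Y^{i,j}_s+\Delta^{i,j,x}_s\Big)ds\bigg],
\end{equation}
where $\Gamma^{i,j}:=\frac1N\partial_\mu g^i(X^j_T)$ and
\[
\Delta^{i,j}_t=(\Delta^{i,j,x}_t,\Delta^{i,j,a}_t):=\frac1N\partial_\xi f^i_t(X^j_t,\hat\alpha^j_t)+\frac1N\sum_{k=1}^N\partial_\xi b^k_t(X^j_t,\hat\alpha^j_t)^\top Y^{i,k}_t\in\RR^\ell\times\RR^m.
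\]
With $Y^i:=Y^{i,i}$, we have $dt\otimes d\PP$-a.e.
\begin{equation}\label{eq:foc}
\big(\partial_aH(t,X^i_t,Y^i_t,\hat\alpha^i_t,\xi^N_t)+\Delta^{i,i,a}_t\big)\cdot(a-\hat\alpha^i_t)\ge0\quad\text{for all }a\in\bA.
\end{equation}

Let $\sW$ be Wiener measure on $\cC^d$. We write $\cH(\cdot|\cdot)$ for relative entropy and $\cH(\nu):=\cH(\nu|\sW)$. We shall use F\"ollmer's formula \cite{Fo,Fi}:
\begin{equation}\label{eq:follmer}
\cH(\nu)=\inf\bigg\{\EE\bigg[\frac12\int_0^T|u_t|^2dt\bigg]:u\in\mathcal U,\ \cL\Big(W+\int_0^\cdot u_tdt\Big)=\nu\bigg\}.
\end{equation}
For a subset $S$ of a space $\cP_2(E)$, let $S^\circ$ be its interior and $S^\epsilon$ its open $\epsilon$-neighborhood for $\cW_2$. Finally, put $r_N:=N^{-1/(2\ell+8)}$.

\subsection{The LDP: Proof of Theorem \ref{thm:main}}
The proof rests on Lemmas \ref{lem:coupling} and \ref{lem:sanov}, which are established in the next subsection.

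\emph{Step 1: a Lipschitz image of the noise.} Let $w$ be a $\cC^d$-valued random variable with law $\nu\in\cP_2(\cC^d)$, on any probability space. By Picard iteration, the equations
\begin{equation}\label{eq:tanaka}
X_t=x_0+\int_0^t\ol B(s,X_s,\cL(X_s))ds+\sigma w_t,\qquad\alpha_t=\ol A(t,X_t,\cL(X_t))
\end{equation}
have a unique square integrable solution, whose law depends only on $\nu$. Let $\Phi(\nu)$ be the law of $X$, of $\alpha_t$ or of $(X,\alpha)$, according to the case. Gronwall's lemma shows that $\Phi:\cP_2(\cC^d)\to\cP_2(\XX)$ is Lipschitz. By \eqref{eq:follmer},
\[
\cI(\theta)=\inf\{\cH(\nu):\Phi(\nu)=\theta\}.
\]
On $\{1,\dots,N\}$ with the uniform measure and $w(i)=W^i$, equation \eqref{eq:tanaka} is the particle system
\begin{equation}\label{eq:particles}
d\cX^i_t=\ol B(t,\cX^i_t,L^N(\ul\cX_t))dt+\sigma dW^i_t,\qquad\cX^i_0=x_0.
\end{equation}
Hence Lemma \ref{lem:coupling} gives, a.s.,
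\begin{equation}\label{eq:close}
\cW_2\big(\Theta^N,\Phi(L^N(\uW))\big)\le Cr_N(1+|\uW|_N).
\end{equation}
Since $\EE e^{c\|W\|_\infty^2}<\infty$ for some $c>0$, Chebyshev's inequality gives
\begin{equation}\label{eq:fernique}
\PP(|\uW|_N>R)\le\big(Ce^{-cR^2}\big)^N .
\end{equation}
So for every $\epsilon>0$, the left side of \eqref{eq:close} exceeds $\epsilon$ with superexponentially small probability. We combine this with Lemma \ref{lem:sanov} and the Lipschitz property of $\Phi$. For every Borel set $S\subseteq\cP_2(\XX)$ and every $\epsilon>0$, we obtain
\begin{equation}\label{eq:sets}
-\inf_{S^\circ}\cI\le\liminf_{N\to\infty}\frac1N\log\PP(\Theta^N\in S)\le\limsup_{N\to\infty}\frac1N\log\PP(\Theta^N\in S)\le-\inf_{S^\epsilon}\cI .
\end{equation}

\emph{Step 2: proof of \textup{(i)}.} The lower bound in \eqref{eq:sets}, applied to small balls, gives the inequality ``$\limsup\le$'' in \eqref{eq:laplace}. For the converse, fix $\delta>0$. By \eqref{eq:close} and \eqref{eq:fernique}, the event $\{\|\Theta^N\|_2>R\}$ is negligible in \eqref{eq:laplace} when $R$ is large. Split the ball of radius $R$ into the finitely many nonempty sets $S_k$ on which $k\delta\le\Psi<(k+1)\delta$. By uniform continuity, there is $\epsilon>0$ such that $\Psi\le(k+2)\delta$ on each $S_k^\epsilon$. Then \eqref{eq:sets} yields
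\[
\liminf_{N\to\infty}-\frac1N\log\EE\big[e^{-N\Psi(\Theta^N)}\big]\ge\min_k\Big(k\delta+\inf_{S_k^\epsilon}\cI\Big)\ge\inf(\Psi+\cI)-2\delta .
\]

\emph{Step 3: the sublevel sets of $\cI$ are tight and $\cW_2$-bounded.} Fix $M<\infty$, and let the constants in this step depend on $M$. The set $K:=\{\cH\le M\}$ is weakly compact. The entropy inequality $\int\phi\,d\nu\le\cH(\nu)+\log\int e^\phi d\sW$ gives, for $\nu\in K$,
\[
\int\|w\|_\infty^2\,d\nu\le C,\qquad\int|w_t-w_s|^2d\nu\le C|t-s| .
\]
Thus $\Phi(K)$ is bounded in $\cP_2(\XX)$, which settles case (b). The solution of \eqref{eq:tanaka} satisfies
\[
\|X\|_\infty\le C(1+\|w\|_\infty),\qquad|X_t-X_s|\le C(1+\|w\|_\infty)|t-s|+|\sigma||w_t-w_s|,
\]
and therefore $\cW_2(\cL(X_t),\cL(X_s))\le C|t-s|^{1/2}$. When $w$ ranges over a compact set, $X$ stays in a compact set that does not depend on $\nu\in K$. This settles case (a).

For case (c), note that \eqref{eq:mild} and the Markov property give
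\begin{equation}\label{eq:flow}
V(t,x,\mu)=\EE\bigg[V(s,X^{t,x,\mu}_s,\mu_s)+\int_t^s\ol F(r,X^{t,x,\mu}_r,\mu_r)dr\bigg],\qquad t\le s.
\end{equation}
Hence $|V(t,x,\mu)-V(s,x,\mu)|\le C|t-s|^{1/2}(1+|x|+\|\mu\|_2)$. Under (H4), a change of time in \eqref{eq:vi} is a perturbation $\zeta$. The stability estimates in the proof of Lemma \ref{lem:static} then give
\[
|\ol A(t,x,\mu)-\ol A(s,x,\mu)|\le C\big(\omega(|t-s|)+|t-s|^{1/2}\big)(1+|x|+\|\mu\|_2).
\]
So $\alpha$ also stays in a fixed compact subset of $\cC^m$ when $w$ ranges over a compact set.

\emph{Step 4: proof of \textup{(ii)}.} Let $1\le p<2$. On $\cW_2$-bounded sets, weak convergence is equivalent to $\cW_p$-convergence. By Step 3, the sublevel sets of $\cI$ are relatively compact in $\cP_p(\XX)$. Consequently $\ol\cI$ is also the lower semicontinuous envelope of $\cI$ for $\cW_p$, and it is good. If $O\subseteq\cP_p(\XX)$ is open, then $\inf_O\cI=\inf_O\ol\cI$, so the LDP lower bound follows from \eqref{eq:sets}.

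Let $S\subseteq\cP_p(\XX)$ be closed, and suppose that $\inf_{(S\cap\cP_2)^{1/n}}\cI<M$ for all $n$. Choose $\theta_n\in(S\cap\cP_2)^{1/n}$ with $\cI(\theta_n)<M$. A subsequence converges in $\cW_p$ to some $\theta\in S$, and $\ol\cI(\theta)\le M$. So \eqref{eq:sets} also gives the upper bound. The LDP on $\cP(\XX)$ follows by contraction. The last claim follows from Varadhan's lemma, since $\inf(\Psi+\cI)=\inf(\Psi+\ol\cI)$ for continuous $\Psi$.

\emph{Step 5: proof of \textup{(iii)}.} Let $\Phi(\nu_n)\to\theta$ weakly, with $\cH(\nu_n)\to\ol\cI(\theta)<\infty$. By Step 3 and Skorokhod's theorem, along a subsequence the solutions $(w^n,X^n)$ of \eqref{eq:tanaka} may be assumed to converge a.s.\ to some $(w,X)$. The laws $\cL(X^n_t)$ converge weakly with bounded second moments. By dominated convergence in time, $(w,X)$ solves \eqref{eq:tanaka} and the controls converge too. Thus $\theta=\Phi(\cL(w))$, and $\cI(\theta)\le\cH(\cL(w))\le\ol\cI(\theta)$. \qed

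\subsection{The key estimates}
We first need a law of large numbers that is uniform over configurations with bounded second moment. No uniform integrability is available in our application.

\begin{lemma}\label{lem:lln}
Let $U^1,\dots,U^N$ be independent random vectors in $\RR^\ell$, and let $z^i\in\RR^\ell$ satisfy $\EE|U^i-z^i|^4\le K$. Then
\[
\EE\,\cW_2^2\Big(L^N(\ul U),\frac1N\sum_i\cL(U^i)\Big)\le C_{K,\ell}\,r_N^2\,(1+|\ul z|_N^2).
\]
\end{lemma}

\begin{proof}
Put $R=1/r_N$ and $I=\{i:|z^i|\le R\}$. We transport the parts indexed by $I$ and by its complement separately. For $i\notin I$, moving $\delta_{U^i}$ onto $\cL(U^i)$ has expected cost at most $C$. These indices contribute at most $C|I^c|/N\le C|\ul z|_N^2R^{-2}$.

Choose a map $q$ with $n\le CR^{2\ell}$ values, all in the ball of radius $2R$, such that $|q(x)-x|\le1/R$ on that ball and $q=0$ outside it. For $i\in I$,
\[
\EE|U^i-q(U^i)|^2\le R^{-2}+4\,\EE\big[|U^i-z^i|^21_{|U^i-z^i|>R}\big]\le CR^{-2}.
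\]
It remains to transport $\frac1N\sum_{i\in I}\delta_{q(U^i)}$ onto its mean. An atom with mean mass $p$ has a mass with variance at most $p/N$. So the expected total variation distance is at most $\sqrt{n/N}$, and the expected cost is at most $CR^2\sqrt{n/N}\le CR^{\ell+2}N^{-1/2}=CR^{-2}$.
\end{proof}

\begin{lemma}\label{lem:coupling}
Under the assumptions of Theorem \ref{thm:main}, let $\ul\cX$ solve \eqref{eq:particles}. For all large $N$, every $i$ and every regular time $t$, a.s.,
\[
\|X^i-\cX^i\|_\infty+\big|\hat\alpha^i_t-\ol A(t,\cX^i_t,L^N(\ul\cX_t))\big|\le Cr_N\big(1+\|W^i\|_\infty+|\uW|_N\big).
\]
\end{lemma}

\begin{proof}
We use the norms $[\ul x]_i:=(|x^i|^2+|\ul x|_N^2)^{1/2}$. They satisfy $\frac1N\sum_j[\ul x]_j^2\le2[\ul x]_i^2$. Hence a bound $|y^j|\le[\ul x]_j$ for all $j$ implies $[\ul y]_i\le C[\ul x]_i$. Conditional forms of Gronwall's lemma are obtained by integrating over an arbitrary event of $\cF^N_t$. Define
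\begin{gather*}
R^i_t:=1+[\uX_t]_i^2+\EE_t\int_t^T[\ua_s]_i^2ds,\qquad\rho^i_t:=[\ua_t]_i+(R^i_t)^{1/2},\\
e^i_t:=Y^i_t-V(t,X^i_t,L^N(\uX_t)).
\end{gather*}
All these quantities are a.s.\ finite. The linear growth of $b$ gives, for $s\ge t$,
\begin{equation}\label{eq:R}
\EE_t\Big[\sup_{r\ge t}[\uX_r]_i^2\Big]+\EE_t[R^i_s]+\EE_t\int_t^T(\rho^i_r)^2dr\le CR^i_t .
\end{equation}

\emph{Step 1: the influence of one player.} Put $O^i_t:=(\sum_{j\ne i}|Y^{i,j}_t|^2)^{1/2}$. By (H1), the vector $(\frac1N\partial_\xi b^k_t(X^j_t,\hat\alpha^j_t)^\top Y^{i,k}_t)_{j\le N}$ has Euclidean norm at most $LN^{-1/2}|Y^{i,k}_t|$. Since $\sum_{k\ne i}|Y^{i,k}_t|\le\sqrt N\,O^i_t$, we get
\begin{align*}
\Big(\sum_j|\Delta^{i,j}_t|^2\Big)^{1/2}&\le CN^{-1/2}\big(\rho^i_t+|Y^i_t|+\sqrt N\,O^i_t\big),\\
\Big(\sum_j|\Gamma^{i,j}|^2\Big)^{1/2}&\le CN^{-1/2}\big(1+[\uX_T]_i\big).
\end{align*}
Inserting these bounds in \eqref{eq:adjoint}, we find that $\phi:=|Y^i|+\sqrt N\,O^i$ satisfies
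\[
\phi_t\le C\,\EE_t\bigg[1+[\uX_T]_i+\int_t^T(\rho^i_s+\phi_s)ds\bigg].
\]
By Gronwall's lemma and \eqref{eq:R}, $\phi_t\le C(R^i_t)^{1/2}$. Therefore $|\Delta^{i,i}_t|\le CN^{-1/2}\rho^i_t$.

At a regular time, \eqref{eq:foc} is the inequality \eqref{eq:vi} on $\{1,\dots,N\}$ with $\zeta(i)=\Delta^{i,i,a}_t$. We apply \eqref{eq:static}, and then replace each $Y^j_t$ by $V(t,X^j_t,L^N(\uX_t))$ in $A$, $B$ and $F$. This gives
\begin{equation}\label{eq:perturbed}
\begin{cases}
\hat\alpha^i_t=\ol A(t,X^i_t,L^N(\uX_t))+\varepsilon^{A,i}_t,\\[2pt]
dX^i_t=\big(\ol B(t,X^i_t,L^N(\uX_t))+\varepsilon^{B,i}_t\big)dt+\sigma dW^i_t,\\[2pt]
Y^i_t=\EE_t\big[G(X^i_T,L^N(\uX_T))+\Gamma^{i,i}+\int_t^T\big(\ol F(s,X^i_s,L^N(\uX_s))+\varepsilon^{F,i}_s\big)ds\big],
\end{cases}
\end{equation}
where $\varepsilon^i=(\varepsilon^{A,i},\varepsilon^{B,i},\varepsilon^{F,i})$ satisfies, at regular times,
\begin{equation}\label{eq:eps}
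[\ul\varepsilon_t]_i^2\le C[\ul e_t]_i^2+\frac CN\big([\ua_t]_i^2+R^i_t\big).
\end{equation}
Write $\ul\Gamma=(\Gamma^{j,j})_{j\le N}$. By \eqref{eq:R}, for every $t$,
\begin{equation}\label{eq:epsint}
\EE_t\bigg[[\ul\Gamma]_i^2+\int_t^T[\ul\varepsilon_s]_i^2ds\bigg]\le C\,\EE_t\int_t^T[\ul e_s]_i^2ds+\frac CNR^i_t .
\end{equation}

\emph{Step 2: restarting the characteristics.} Fix $t$, and let $(\mu_s)_{s\ge t}$ be the flow of Definition \ref{def:sol} started from $L^N(\uX_t)$. It is $\cF^N_t$-measurable. Let
\[
d\widetilde X^j_s=\ol B(s,\widetilde X^j_s,\mu_s)ds+\sigma dW^j_s,\qquad\widetilde X^j_t=X^j_t .
\]
Given $\cF^N_t$, these processes are independent, and the average of their laws at time $s$ is $\mu_s$. Let $z^j$ solve the same equation without noise. Then
\[
|\widetilde X^j_s-z^j_s|\le C\sup_{r\ge t}|W^j_r-W^j_t|,\qquad|z^j_s|\le C(1+[\uX_t]_j).
\]
By Lemma \ref{lem:lln}, $d_s:=\cW_2(L^N(\ul{\widetilde X}_s),\mu_s)$ satisfies $\EE_t[d_s^2]\le Cr_N^2R^i_t$. Moreover,
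\[
\cW_2(L^N(\uX_s),\mu_s)\le|\uX_s-\ul{\widetilde X}_s|_N+d_s .
\]
So Gronwall's lemma and the second line of \eqref{eq:perturbed} give
\[
\sup_{s\ge t}\,[\uX_s-\ul{\widetilde X}_s]_i^2\le C\int_t^T\big([\ul\varepsilon_s]_i^2+d_s^2\big)ds .
\]
By \eqref{eq:mild},
\[
V(t,X^j_t,L^N(\uX_t))=\EE_t\bigg[G(\widetilde X^j_T,\mu_T)+\int_t^T\ol F(s,\widetilde X^j_s,\mu_s)ds\bigg].
\]
Subtract this from the third line of \eqref{eq:perturbed}. Using \eqref{eq:epsint} and $1/N\le r_N^2$, we get
\[
[\ul e_t]_i^2\le C\,\EE_t\bigg[[\ul\Gamma]_i^2+d_T^2+\int_t^T\big([\ul\varepsilon_s]_i^2+d_s^2\big)ds\bigg]\le C\,\EE_t\int_t^T[\ul e_s]_i^2ds+Cr_N^2R^i_t .
\]
The resulting inequality no longer involves the restarted processes, and it holds for every $t$. Write it at a time $s\ge t$, apply $\EE_t$, and use \eqref{eq:R}. The backward Gronwall lemma yields
\begin{equation}\label{eq:e}
\EE_t\big[[\ul e_s]_i^2\big]\le Cr_N^2R^i_t,\qquad t\le s\le T.
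\end{equation}

\emph{Step 3: conclusion.} The first two lines of \eqref{eq:perturbed}, together with \eqref{eq:epsint} and \eqref{eq:e}, give
\[
R^i_t\le C(1+[\uX_t]_i^2)+C\,\EE_t\int_t^T[\ul\varepsilon_s]_i^2ds\le C(1+[\uX_t]_i^2)+Cr_N^2R^i_t .
\]
For large $N$ the last term is absorbed, so $R^i_t\le C(1+[\uX_t]_i^2)$. Now insert in \eqref{eq:eps} this bound, the bound \eqref{eq:e} with $s=t$, and $[\ua_t]_i^2\le C(1+[\uX_t]_i^2+[\ul\varepsilon_t]_i^2)$. Absorbing once more, we find
\[
[\ul\varepsilon_t]_i\le Cr_N(1+[\uX_t]_i)\quad\text{a.s., at every regular time.}
\]
By Fubini's theorem, almost surely this holds for almost every $t$. The rest is pathwise. Gronwall's lemma in \eqref{eq:perturbed} gives $\sup_t[\uX_t]_i\le C(1+\|W^i\|_\infty+|\uW|_N)$. Comparing with \eqref{eq:particles} gives $\sup_t[\uX_t-\ul\cX_t]_i\le C\int_0^T[\ul\varepsilon_t]_idt$. The bound on the controls follows from the first line of \eqref{eq:perturbed}.
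\end{proof}

The last ingredient replaces Sanov's theorem. Its proof combines the method of types with Csisz\'ar's inequality for convex sets \cite{Cs}.

\begin{lemma}\label{lem:sanov}
For every Borel set $S\subseteq\cP_2(\cC^d)$ and every $\epsilon>0$,
\[
-\inf_{S^\circ}\cH\le\liminf_{N\to\infty}\frac1N\log\PP(L^N(\uW)\in S)\le\limsup_{N\to\infty}\frac1N\log\PP(L^N(\uW)\in S)\le-\inf_{S^\epsilon}\cH .
\]
\end{lemma}

\begin{proof}
Let $\nu\in S^\circ$ have finite entropy. Under $\nu^{\otimes\mathbb N}$, almost surely, $L^N(\ul w)\to\nu$ in $\cW_2$ and $\frac1N\sum_i\log\frac{d\nu}{d\sW}(w^i)\to\cH(\nu)$. The lower bound follows by changing the measure from $\sW^{\otimes N}$ to $\nu^{\otimes N}$.

For the upper bound, first let $\mathcal B$ be a closed $\cW_2$-ball with $\PP(L^N(\uW)\in\mathcal B)>0$. Let $Q$ be the law of $\uW$ conditioned on this event. All its marginals equal $\nu:=\EE^Q[L^N]$. Since $\cW_2^2$ is convex in each argument, $\nu\in\mathcal B$. By superadditivity of entropy,
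\begin{equation}\label{eq:ball}
-\log\PP(L^N(\uW)\in\mathcal B)=\cH(Q|\sW^{\otimes N})\ge N\cH(\nu)\ge N\inf_{\mathcal B}\cH .
\end{equation}

Next fix $M>0$, and let $\pi_nW$ be the piecewise linear interpolation of $W$ on $n$ equal intervals. We have $\|W-\pi_nW\|_\infty^2\le\frac{4T}n\max_{k\le n}\|\beta^k\|_\infty^2$, where the $\beta^k$ are Brownian motions on $[0,1]$. Choose $c>0$ with $C_0:=\EE e^{c\|\beta^1\|_\infty^2}<\infty$. For fixed $\lambda>0$ and large $n$, Jensen's inequality gives
\[
\EE e^{\lambda\|W-\pi_nW\|_\infty^2}\le(nC_0)^{4T\lambda/(cn)}\le2 .
\]
By Chebyshev's inequality and \eqref{eq:fernique}, we can therefore choose $n$ and $R$, independently of $N$, so that
\[
E_N:=\big\{|\uW|_N\le R,\ |\uW-\pi_n\uW|_N\le\epsilon\big\}\quad\text{satisfies}\quad\PP(E_N^c)\le2e^{-MN}.
\]
Round the values of $\pi_nW^i$ at the nodes to the lattice $\epsilon d^{-1/2}\mathbb Z^d$. This moves each path by at most $\epsilon$, and the rounded path is encoded by a point $z^i\in\mathbb Z^{nd}$. On $E_N$ we have $\sum_i|z^i|^2\le R'N$, with $R'$ independent of $N$. The empirical measure of the $z^i$ is determined by the occupation numbers $(k_z)_{z\ne0}$, and these satisfy $\sum_zk_z|z|^2\le R'N$. For every $s>0$, the number of such families is at most
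\[
\sum_{(k_z)}e^{s(R'N-\sum_zk_z|z|^2)}=e^{sR'N}\prod_{z\in\mathbb Z^{nd}\setminus\{0\}}\big(1-e^{-s|z|^2}\big)^{-1}.
\]
The product is finite and $s$ is arbitrary, so this number is $e^{o(N)}$. Thus, on $E_N$, the measure $L^N(\uW)$ lies in one of $e^{o(N)}$ deterministic closed balls of radius $2\epsilon$. The balls that meet $S$ are contained in $S^{5\epsilon}$. By \eqref{eq:ball},
\[
\PP(L^N(\uW)\in S)\le2e^{-MN}+\exp\Big(o(N)-N\inf_{S^{5\epsilon}}\cH\Big).
\]
Since $M$ and $\epsilon$ are arbitrary, the upper bound follows.
\end{proof}

\subsection{Admissible time horizons: Proof of Theorem \ref{thm:horizon}}

\emph{Step 1: continuation.} We measure Lipschitz constants with respect to $|x-x'|+\cW_2(\mu,\mu')$. Let $V$ be a Lipschitz solution on $[t_1,T]$ with constant $K$; for $t_1=T$ this means $V=G$. By \eqref{eq:mild} and Gronwall's lemma, $|V(\cdot,0,\delta_0)|\le M$, where $M$ depends only on $K$ and the data.

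For $\delta\le\min(1,t_1)$, consider the Borel functions $U$ on $[t_1-\delta,t_1]$ with Lipschitz constant at most $K+1$ and $|U(\cdot,0,\delta_0)|\le M+1$. They form a complete metric space for the norm $\|U\|_*:=\sup|U|/(1+|x|+\|\mu\|_2)$. Let $\mathcal TU$ be the right side of \eqref{eq:flow} with $s=t_1$, where $\ol B$, $\ol F$ and the characteristics are built from $U$. Couple the characteristics through the same Brownian motion and apply Gronwall's lemma. For a constant $c=c(K,M)$, this gives
\begin{gather*}
\mathrm{Lip}(\mathcal TU)\le(K+c\delta)e^{c\delta},\qquad|\mathcal TU(\cdot,0,\delta_0)|\le M+c\sqrt\delta,\\
\|\mathcal TU-\mathcal TU'\|_*\le c\delta\|U-U'\|_* .
\end{gather*}
So $\mathcal T$ has a unique fixed point once $\delta$ is small in terms of $K$ and the data. By the Markov property, this fixed point extends $V$ to a Lipschitz solution on $[t_1-\delta,T]$. The last estimate, applied on successive short intervals, also gives uniqueness.

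This proves (i). For time-independent data, it shows that the set of admissible horizons is an interval that is open on the right, which gives $T^*$. To prove (ii), it now suffices to bound the Lipschitz constant of $V(t,\cdot,\cdot)$, for any Lipschitz solution on $[t,T]$, by a constant depending only on the data. In the next two steps, $C$ does not depend on $V$.

\emph{Step 2: dependence on the position.} Given $(x,\mu)$, put $X=X^{t,x,\mu}$, $Y_s=V(s,X_s,\mu_s)$ and $\alpha_s=\ol A(s,X_s,\mu_s)$. Let $\xi_s:=\mu_s\circ(\mathrm{id},\ol A(s,\cdot,\mu_s))^{-1}$. By \eqref{eq:mild} and the Markov property, $Y$ has drift $-\partial_xf(s,X_s,\alpha_s,\xi_s)-P_s^\top Y_s$ and terminal value $\partial_xg(X_T,\mu_T)$. Also $(\partial_af+Q_s^\top Y_s)\cdot(a-\alpha_s)\ge0$ for all $a\in\bA$.

Use primes for the objects associated with $(x',\mu')$ and the same Brownian motion, and $\delta$ for differences. Put
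\[
\mathsf a^2:=\EE\int_t^T|\delta\alpha_s|^2ds,\qquad D^2:=\cW_2^2(\mu_T,\mu_T')+\int_t^T\cW_2^2(\xi_s,\xi'_s)ds .
\]
The linear equations for $\delta X$ and $\delta Y$ give $\EE\|\delta X\|_\infty^2\le C(|\delta x|^2+\mathsf a^2)$ and $|\delta Y_t|\le C(|\delta x|+\mathsf a+D)$. The two variational inequalities give $-\delta Y_s\cdot Q_s\delta\alpha_s\ge\delta\partial_af\cdot\delta\alpha_s$. Hence, by the product rule,
\begin{equation}\label{eq:dual}
\delta x\cdot\delta Y_t\ge\EE\bigg[\delta X_T\cdot\delta\partial_xg+\int_t^T\big(\delta X_s\cdot\delta\partial_xf+\delta\alpha_s\cdot\delta\partial_af\big)ds\bigg].
\end{equation}
By convexity and (H2), the right side is at least $2\lambda\mathsf a^2-CD(|\delta x|+\mathsf a)$. It follows that $\mathsf a\le C(|\delta x|+D)$, and so
\begin{equation}\label{eq:Vlip}
|V(t,x,\mu)-V(t,x',\mu')|\le C(|x-x'|+D).
\end{equation}

\emph{Step 3: dependence on the measure.} Replace $(x,x')$ by an optimal coupling $(\chi,\chi')$ of $(\mu,\mu')$, independent of $W$. Define $\mathsf a$ accordingly, and put $\mathsf w:=\cW_2(\mu,\mu')$. Now $\cL(X_s,\alpha_s)=\xi_s$ and $\cL(X_s',\alpha_s')=\xi_s'$, so that $D\le C(\mathsf w+\mathsf a)$. We claim that
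\begin{equation}\label{eq:claim}
\mathsf a^2\le C\big(|\EE[\delta\chi\cdot\delta Y_t]|+\mathsf w^2\big).
\end{equation}
Under (D), this follows by taking expectations in \eqref{eq:dual}. When $\kappa_f$ or $\kappa_g$ is nonzero, we use $\EE|\delta X_s|^2\le(1+\epsilon)(s-t)\mathsf a^2+C_\epsilon\mathsf w^2$ with $\epsilon$ small.

Under (LL), let $J(X,\alpha;\xi)$ be the expected cost on $[t,T]$ of the pair $(X,\alpha)$ against the flow $(\xi_s)$. Convexity, the product rule and the variational inequality give
\[
J(X',\alpha';\xi)-J(X,\alpha;\xi)\ge\EE[Y_t\cdot(\chi'-\chi)]+\lambda\mathsf a^2 .
\]
Add the same inequality with primed and unprimed objects exchanged. By (LL), the sum of the left sides is nonpositive. Hence $2\lambda\mathsf a^2\le\EE[\delta\chi\cdot\delta Y_t]$, which proves \eqref{eq:claim}.

By \eqref{eq:Vlip} and \eqref{eq:claim}, $D^2\le C\mathsf w(\mathsf w+D)$. Thus $D\le C\mathsf w$, and \eqref{eq:Vlip} is the required bound. \qed

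\section{Sharpness of the results: two case studies}\label{sec:sharp}

This section proves Theorem \ref{thm:sharp}. In both games $\ell=m=d=1$, $\sigma=1$, $x_0=0$ and $b=a$. A bar denotes the mean of a measure or the average over the players.

\subsection{A linear-quadratic game at its critical horizon}
Take
\[
\bA=\RR,\qquad f=\tfrac12a^2,\qquad g(x,\mu)=-\bar\mu\,(x-\bar\mu).
\]
The standing assumptions are immediate. The game is convex, and (D) holds with $\gamma_0=\kappa_g=1$ and $\kappa_f=0$ when $T<1$. The function $V(t,x,\mu)=-\bar\mu/(1-T+t)$ solves the master equation for $t>T-1$. By uniqueness, $T^*=1$.

Put $c=1-1/N$ and $D^i=X^i-\bar X$. The first order condition of player $i$ is
\begin{equation}\label{eq:lqfoc}
\hat\alpha^i_t=\EE_t\big[c\bar X_T+D^i_T/N\big].
\end{equation}
Her cost is quadratic in her own control. Its second order part in a direction $\beta$ equals
\[
\frac12\EE\int_0^T\beta_t^2dt-\frac cN\EE\Big(\int_0^T\beta_tdt\Big)^2 .
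\]
Since $c/N\le1/4$, this is nonnegative for $T\le1$, and then \eqref{eq:lqfoc} is also sufficient. By \eqref{eq:lqfoc} the controls are continuous martingales, so $\EE_tX^i_T=X^i_t+(T-t)\hat\alpha^i_t$. Hence
\begin{equation}\label{eq:lq}
\big(1-c(T-t)\big)\bar\alpha_t=c\bar X_t,\qquad(N-T+t)(\hat\alpha^i_t-\bar\alpha_t)=D^i_t .
\end{equation}

If $T>1$ and $N$ is large, then $t_0:=T-1/c$ lies in $(0,T)$, and \eqref{eq:lq} forces $\bar X_{t_0}=0$ a.s. But by \eqref{eq:follmer}, the law of $\bar X_{t_0}=\int_0^{t_0}\bar\alpha_tdt+\bar W_{t_0}$ is absolutely continuous. So there is no equilibrium.

Now let $T=1$ and $N\ge2$. Then \eqref{eq:lq} turns the state equations into linear equations, whose unique solution is
\[
\bar X_t=\Big(\frac1N+ct\Big)\int_0^t\frac{d\bar W_s}{1/N+cs},\qquad D^i_t=(N-1+t)\int_0^t\frac{d(W^i_s-\bar W_s)}{N-1+s}.
\]
The corresponding controls are martingales and satisfy \eqref{eq:lqfoc}, so they form the unique Nash equilibrium. The variable $\bar X_1$ is standard normal for every $N$, and independent of $\ul D_1$. The covariance matrix of $\uX_1$ has eigenvalues $N$ and $N/(N-1)$. Therefore $\uX_1$ is the sum of a standard Gaussian vector and an independent vector.

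Suppose that $(L^N(\uX))$ satisfies an LDP on $\cP(\cC^1)$ with some rate function $\mathcal J$. Let $\theta$ be finitely supported, and let $Z$ be the support of its marginal at time $1$. The set $O_\epsilon$ of measures giving mass more than $1/2$ to $\{w:\mathrm{dist}(w_1,Z)<\epsilon\}$ is an open neighborhood of $\theta$. By the decomposition of $\uX_1$ and a union bound over subsets of players, for small $\epsilon$,
\[
\PP(L^N(\uX)\in O_\epsilon)\le2^N(\epsilon|Z|)^{N/2}.
\]
Letting $\epsilon\to0$ in the LDP lower bound gives $\mathcal J(\theta)=\infty$.

Let $S_N$ be the set of measures $L^N(\ul w)$ that give mass at least $1/2$ to $\{w:w_1\ge N^{1/4}\}$, and let $S=\bigcup_NS_N$. Each $S_N$ is closed, and a tight set meets only finitely many of them. So $S$ is closed, and $\inf_S\mathcal J=\infty$. On the other hand, $\ul D_1$ has a symmetric law, so with probability at least $1/2$ at least half of its coordinates are nonnegative. Thus
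\[
\PP(L^N(\uX)\in S)\ge\tfrac12\,\PP(\bar X_1\ge N^{1/4})\ge e^{-C\sqrt N}.
\]
This contradicts the LDP upper bound and proves Theorem \ref{thm:sharp}(i). \qed

\subsection{A game steered by one remote player}
Let $\psi:\RR\to[0,1]$ be smooth and nondecreasing, with $\psi'(0)>0$ and $\psi'$ compactly supported. With $\mu$ the first marginal of $\xi$, take
\[
\bA=[0,1],\qquad f(a,\xi)=\tfrac12\big(a-\psi(\Var\mu)\big)^2,\qquad g=0 .
\]
The map $\mu\mapsto\sqrt{\Var\mu}$ is Lipschitz, hence so is $\mu\mapsto\psi(\Var\mu)$. Also $|\partial_\mu f(v)|\le C|v-\bar\mu|$ for $a\in\bA$. So the standing assumptions hold. The function $V=0$ solves the master equation, and $\ol B=\psi(\Var\mu)$. The controls $\hat\alpha^i_t=\psi(\Var L^N(\uW_t))$ give every player zero cost, so they form a Nash equilibrium.

In case (a), $\Phi(\nu)$ is the translate of $\nu$ by the path $\int_0^\cdot\psi(\Var\nu_s)ds$, where $\nu_s$ is the marginal at time $s$. For $\theta\in\cP_2(\cC^1)$ and a path $z$, let $\sW^{\theta,z}$ be the law of $W+\int_0^\cdot\psi(\Var\theta_s+z_s^2)ds$. Translations preserve variances, so $\cI(\theta)=\cH(\theta|\sW^{\theta,0})$. We claim that
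\begin{equation}\label{eq:condensate}
\ol\cI(\theta)=\inf_z\bigg\{\cH(\theta|\sW^{\theta,z})+\frac12\int_0^T\dot z_t^2dt\bigg\},
\end{equation}
where $z$ ranges over absolutely continuous paths with $z_0=0$. The second term is the price of sending one player along the path $\sqrt Nz$.

To prove ``$\le$'', fix $z$ and let $\nu$ be the translate of $\theta$ by $-\int_0^\cdot\psi(\Var\theta_s+z_s^2)ds$. Then $\cH(\nu)=\cH(\theta|\sW^{\theta,z})$. Put
\[
\nu^n=\Big(1-\frac1n\Big)\nu+\frac1n\cL(W+\sqrt nz).
\]
We have $\nu^n\to\nu$ weakly and $\Var\nu^n_t\to\Var\nu_t+z_t^2$, so $\Phi(\nu^n)\to\theta$. By convexity of entropy, $\cH(\nu^n)\le\cH(\nu)+\frac12\int_0^T\dot z_t^2dt$.

To prove ``$\ge$'', let $\Phi(\nu^n)\to\theta$ with $\cH(\nu^n)\to\ol\cI(\theta)<\infty$. Along a subsequence, $\nu^n\to\nu$ weakly. Write $\nu^n=(1-p_n)\nu^{n,0}+p_n\nu^{n,1}$ by conditioning on $\{\|w\|_\infty\le R_n\}$ and on its complement. If $R_n\to\infty$ slowly enough, then $p_n\to0$ and $\nu^{n,0}\to\nu$ in $\cW_2$. The two components are mutually singular, so
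\[
\cH(\nu^n)=(1-p_n)\cH(\nu^{n,0})+p_n\cH(\nu^{n,1})+o(1).
\]
By \eqref{eq:follmer}, $\nu^{n,1}$ is the law of $W+\int_0^\cdot u^n_tdt$ for some $u^n$ with $\frac12\EE\int_0^T|u^n_t|^2dt\le\cH(\nu^{n,1})+1$. Put $z^n_t:=\sqrt{p_n}\,\|\int_0^tu^n_sds\|_{L^2}$, with $z^n=0$ if $p_n=0$. Then
\[
\frac12\int_0^T|\dot z^n_t|^2dt\le p_n\cH(\nu^{n,1})+p_n .
\]
Along a further subsequence, $z^n$ converges uniformly to some $z$, and $p_n\int w_t^2\,d\nu^{n,1}\to z_t^2$. The means of $\nu^n_t$ converge because the second moments are bounded. Hence $\Var\nu^n_t\to\Var\nu_t+z_t^2$, and $\theta$ is the translate of $\nu$ by $\int_0^\cdot\psi(\Var\nu_s+z_s^2)ds$. By lower semicontinuity,
\[
\ol\cI(\theta)\ge\cH(\nu)+\frac12\int_0^T\dot z_t^2dt=\cH(\theta|\sW^{\theta,z})+\frac12\int_0^T\dot z_t^2dt .
\]
This proves \eqref{eq:condensate}.

Finally, let $\theta^\kappa$ be the law of $(W_t+\kappa t)_{t\le T}$. Then $\cI(\theta^\kappa)=\frac12\int_0^T(\kappa-\psi(t))^2dt$. Choosing $z_t=t$ in \eqref{eq:condensate} gives
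\[
\cI(\theta^\kappa)-\ol\cI(\theta^\kappa)\ge\kappa\int_0^T\big(\psi(t+t^2)-\psi(t)\big)dt-T .
\]
The integral is positive for every $T>0$, so the right side is positive for large $\kappa$. This proves Theorem \ref{thm:sharp}(ii). \qed

\end{document}
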